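\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{Generating Functions and Spherical Functions on Covering Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Conjecture 1.2 of Bump and Friedberg, first proved by Ginzburg. It computes the Whittaker coefficient of the generating function for the standard $L$ function of $GL_r^{(n)}$. This generating function is the spherical function of a Theta representation, cut off to integral matrices, and we show that the cutoff does not affect the Whittaker integral.
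\end{abstract}

\maketitle

\section{Introduction}
Let $\pi^{(n)}$ be a genuine cuspidal representation of the $n$ fold cover $GL_r^{(n)}({\bf A})$, where ${\bf A}$ is the adele ring of a global field with $n$ distinct $n$-th roots of unity. Bump and Friedberg \cite{B-F} studied its partial standard $L$ function $L^S(s,\pi^{(n)})$ by convolving $\pi^{(n)}$ with the Theta representation $\Theta_n$ of $GL_n^{(n)}$ constructed in \cite{K-P}. Since $\pi^{(n)}$ need not have a unique Whittaker model, they obtained the Euler product by the method of \cite{PS-R}. This requires a generating function $\widetilde{\Delta}_s$ for the unramified $L$ factor, and a formula for its Whittaker coefficient. The formula is their Conjecture 1.2.

Ginzburg proved the conjecture in \cite{G1}. He expressed $\widetilde{\Delta}_s$ through a function $W_{nr}$ attached to the Theta representation of $GL_{nr}^{(n)}$, and his main result (Theorem 2 there) is that for $r<n$,
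\begin{equation}\label{main}
\int\limits_{V_r}W_{nr}\begin{pmatrix} vg&\\ &I_{nr-r}\end{pmatrix}\psi_{V_r}^{-1}(v)\,dv=
W_n\begin{pmatrix} g&\\ &I_{n-r}\end{pmatrix}|\det g|^{\frac{(n-1)(r-1)}{2}}.
\end{equation}
Here $W_n$ is the unramified Whittaker function of $\Theta_n$. His proof starts from an integral formula for $W_{nr}$ and passes through a chain of $n-1$ auxiliary integrals, by means of root exchanges and Iwasawa decompositions performed in a prescribed order. The method was extended to tensor product $L$ functions in \cite{G2}. For other work on the associated local integrals see \cite{S}, \cite{Ga} and \cite{K}.

In this paper we prove \eqref{main} with no root exchange and without computing any value of $W_n$. Let $\omega$ be the spherical function of $\Theta_n$, and let $D$ be its product with the characteristic function of the integral matrices. On the one hand, the Whittaker integral of $\omega$ is $W_n$, by uniqueness of the Whittaker model. On the other hand, $D$ is the generating function, up to complex conjugation and a power of $|\det|$. The two functions have the same Whittaker integral at an integral dominant torus element, for the following reason. In both integrals, only matrices with entries of absolute value at most $q^{n-1}$ contribute (Lemma \ref{stable}). But on the support of $\omega$ all elementary divisors are $n$-th powers, so such a matrix is integral. The same argument, with blocks in place of entries, evaluates $W_{nr}$.

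Lemma \ref{stable} is an explicit form of the stability of Whittaker integrals of matrix coefficients, which is due to Lapid and Mao \cite[Proposition 2.3]{L-M} and goes back to \cite{C-S}. Its proof uses compact open subgroups and characters of the kind introduced in \cite{R}, \cite{M-W} and \cite{M-P}. For blocks of size one, the range of integration is the one familiar from the Iwahori--Whittaker model \cite{BGMRR}. The argument for Lemma \ref{sph} is Casselman's \cite[Section 2]{Ca}, and the resulting formula for $\omega$ is a special case of the metaplectic Macdonald formula \cite[Section 10]{C-O}. The contribution here is the comparison of the range of integration with the support of $\omega$. No result of \cite{G1} is used in the proofs.

Identity \eqref{main} is Theorem \ref{th1}. Its proof consists of Lemmas \ref{sph} and \ref{stable} and Section \ref{whit}. Proposition \ref{gen} translates it into the form conjectured in \cite{B-F}. The last section treats $r\ge n$ and evaluates the unramified local integrals for all $r$ and $n$. This is the local input from which \cite{B-F} and \cite[Theorem 1]{G1} deduce the continuation of $L^S(s,\pi^{(n)})$. We do not change or repeat that global step.

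\section{Generating functions and spherical functions}
Let $n>1$, and let $F$ be a nonarchimedean local field which contains the $n$-th roots of unity and has residue characteristic $p\nmid n$. Write $\OO$ for its integers, $\varpi$ for a uniformizer, and $q=|\varpi|^{-1}$. Let $\psi$ be a character of $F$ of conductor $\OO$. For a matrix $X$, let $\|X\|$ be the largest absolute value of its entries. We call $X$ integral if $\|X\|\le 1$, and denote by $\Phi$ the characteristic function of the integral matrices. Let $B_N=T_NV_N$ be the upper triangular Borel subgroup of $GL_N$, and $K_N=GL_N(\OO)$. Haar measures give volume one to the integral points. We call $\diag(a_1,\dots,a_N)$ dominant if $|a_1|\le\dots\le|a_N|$.

We realize the cover $GL_N^{(n)}$ of \cite{K-P}, with any twisting parameter $c$, by the block compatible cocycle of \cite{B-L-S}. See \cite[Section 2]{C} for a summary. For $r\le N$ we identify $g\in GL_r^{(n)}$ with $\diag(g,I_{N-r})$. The groups $K_N$ have canonical lifts, compatible with this identification. The $n$-th powers in $T_N$ are lifted by the standard section. This lift is a homomorphism into the center of the cover of $T_N$, and it commutes with conjugation by permutation matrices. Since $p\nmid n$, a pro-$p$ subgroup or a unipotent subgroup of $GL_N$ has exactly one lift. These lifts are therefore compatible with each other, with the lift of $K_N$, and with conjugation, and we use them without further mention.

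The commutator of lifts of $t=\diag(a_i)$ and $t'=\diag(a_i')$ is the product of Hilbert symbols $(\det t,\det t')^{1+2c}\prod_i(a_i,a_i')^{-1}$. So $\diag(\varpi^{\lambda_i})$ commutes with $T_N\cap K_N$ exactly when $\lambda_i\equiv(1+2c)\sum_j\lambda_j \pmod n$ for all $i$. Summing over $i$, we see that
\begin{equation}\label{comm}
\text{if $n\mid N$, then $\diag(\varpi^{\lambda_i})$ commutes with $T_N\cap K_N$ only if all $\lambda_i\in n{\bf Z}$.}
\end{equation}

Let $\pi^{(n)}$ be the unramified representation of $GL_r^{(n)}$ attached to characters $\chi_1,\dots,\chi_r$ in general position. Let $\omega_\pi$ be its spherical function, and $L(s,\pi^{(n)})=\prod_i(1-\chi_i^n(\varpi)q^{-s})^{-1}$. The generating function $\widetilde{\Delta}_s$ of \cite[Proposition 1.1]{B-F} is the antigenuine $K_r$ bi-invariant function characterized by
\begin{equation}\label{defgen}
\int\limits_{GL_r}\omega_\pi(g)\widetilde{\Delta}_s(g)\,dg=L(s,\pi^{(n)})
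\end{equation}
for all such $\pi^{(n)}$ and $\text{Re}(s)$ large.

Given $d\ge 2$ and $b\ge 1$, we view a matrix $X$ of size $db$ as a $d\times d$ array of $b\times b$ blocks $X_{i,j}$. Let $U$ be the group of block upper triangular matrices with identity diagonal blocks, and set
$$\psi_U(u)=\psi\big(\tr(u_{1,2}+\dots+u_{d-1,d})\big).$$
For $b=1$ this is the group $V_d$ with its Whittaker character $\psi_{V_d}$.

Now take $d=n$ and $N=nb$, and put $\tau_N=\delta_{B_N}^{\frac{n-1}{2n}}$. The Theta representation $\Theta_N$ is the irreducible subrepresentation of the principal series $Ind_{B_N^{(n)}}^{GL_N^{(n)}}\tau_N$, where induction is not normalized. It has a $K_N$ fixed vector $f$. Let $\omega_N(g)=\langle\Theta_N(g)f,f^\vee\rangle$ be its spherical function, with $\omega_N(e)=1$. We use two known facts.

\begin{proposition}\label{known}
{\rm (a)} An $n$-th power $t\in T_N$ acts on the unnormalized Jacquet module of $\Theta_N$ along $V_N$ by the scalar $\tau_N(t)$.

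{\rm (b)} Up to a scalar, there is a unique functional $l\ne 0$ on $\Theta_N$ with $l\circ\Theta_N(u)=\psi_U(u)\,l$ for all $u\in U$.
\end{proposition}

Part (a) is \cite[Theorem I.2.9]{K-P}. Part (b) is in \cite[Section I.3]{K-P} for $b=1$, and is \cite[Theorem 1.2]{C} in general. (The latter is stated in characteristic zero. As in \cite{G1}, it is what defines $W_{nr}$. The conjecture in terms of $\widetilde{\Delta}_s$ needs only $b=1$.) We will see in Proposition \ref{key} that $l(f)\ne 0$, and we set
$$W_N(h)=l(\Theta_N(h)f)/l(f).$$
For $b=r$ and $b=1$ these are the two functions in \eqref{main}, denoted by $W_{nr}^{(n)}$ and $W_{\Theta_n}^{(n)}$ in \cite{G1}.

\subsection{Two local lemmas}
\begin{lemma}\label{sph}
Let $n\mid N$.

{\rm (a)} The elementary divisors of an element in the support of $\omega_N$ are powers of $\varpi^n$. In particular, $\omega_N(g)=0$ if $1<\|g\|<q^n$.

{\rm (b)} If $t\in T_N$ is a dominant $n$-th power, then
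$$\int\limits_{V_N\cap K_N}\Theta_N(vt)f\,dv=\tau_N(t)f,\qquad\text{and hence}\qquad\omega_N(t)=\tau_N(t).$$
\end{lemma}
\begin{proof}
Since $\omega_N$ is genuine and bi-invariant, (a) follows from \eqref{comm} and the Cartan decomposition.

Let $\mathcal I\subset K_N$ be the Iwahori subgroup. Its lower triangular part fixes $\Theta_N(t)f$. So the integral in (b) is the average of $\Theta_N(t)f$ over $\mathcal I$, and both sides are $\mathcal I$ fixed. By Proposition \ref{known}(a) they have the same image in the Jacquet module. It remains to recall why the projection to the Jacquet module is injective on $\mathcal I$ fixed vectors. By Jacquet's lemma, the $\mathcal I$ fixed vectors of the full principal series map onto the $T_N\cap K_N$ fixed vectors of its Jacquet module. By the Bruhat decomposition both spaces have dimension $N!$. So the projection is injective for the principal series, and therefore for its subrepresentation $\Theta_N$.
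\end{proof}

When $t=\diag(aI_k,I_{N-k})$, the block diagonal part of $V_N$ commutes with $t$. In this case it is enough to integrate in (b) over the matrices $u_k(X)=\left(\begin{smallmatrix} I_k&X\\ &I_{N-k}\end{smallmatrix}\right)$ with $X$ integral.

For the second lemma, $d$ and $b$ are arbitrary. For a real number $R\ge q$ put
$$\|X\|_R=\max_{i,j}R^{i-j}\|X_{i,j}\|,\qquad U(R)=\{u\in U:\|u\|_R\le 1\}.$$
This norm is submultiplicative and bounds $|\tr X|$. The $U(R)$ are compact open subgroups which exhaust $U$. Let $Q$ be the pro-$p$ group of block lower triangular matrices $1+Y$ with $\|Y\|<1$ and with the first block column of $Y$ equal to zero.

\begin{lemma}\label{stable}
If $H$ is a smooth function on $GL_{db}^{(n)}$ which is left and right invariant under $Q$, then $\int_{U(R)}H(u)\psi_U^{-1}(u)\,du$ is the same for all $R\ge q$.
\end{lemma}
\begin{proof}
The set $U\setminus U(q)$ is the disjoint union of the shells $S_R=\{u\in U:\|u-1\|_R=1\}$ with $R>q$, and each $U(R')\setminus U(q)$ is a finite union of shells. So we fix $R>q$ and show that the integral over $S_R$ vanishes.

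Let $J$ consist of the matrices $1+X$ with $\|X\|_R\le q/R$ and with the first block column of $X$ equal to zero. This is a pro-$p$ group normalized by $U(R)$, and Gaussian elimination gives $J=(J\cap Q)(J\cap U)$. Let $E$ have blocks $E_{i+1,i}=I_b$ and zeros elsewhere, so that $\|E\|_R=R$. Then
$$\psi_J(1+X)=\psi(\tr EX)$$
is a character of $J$, because $|\tr EXX'|\le q^2/R<q$ for $1+X,1+X'\in J$. It is trivial on $J\cap Q$ and equals $\psi_U$ on $J\cap U$. With measures of total mass one, put
$$H'(x)=\int\limits_{J\cap U}H(ux)\psi_U^{-1}(u)\,du=\int\limits_J H(yx)\psi_J^{-1}(y)\,dy.$$
Since $(J\cap U)S_R=S_R$, we may replace $H$ by $H'$ in the integral over $S_R$. We show that $H'$ vanishes on $S_R$.

Suppose that $u\in S_R$ and $H'(u)\ne 0$, and let $Z=u^{-1}Eu$. For $1+Y\in J\cap Q$ we have
$$H'(u)=H'(u(1+Y))=H'((1+uYu^{-1})u)=\psi(\tr ZY)H'(u).$$
Thus $\psi(\tr ZY)=1$. For $2\le i\le j\le d$ we may take for $Y$ a single block $Y_{j,i}$, subject only to $\|Y_{j,i}\|\le qR^{i-j-1}$. As $\psi$ is nontrivial on $\varpi^{-1}\OO$, this forces $\|Z_{i,j}\|<R^{j-i+1}$. Now $Z-E$ is block upper triangular, so the $(i,j)$ block of the equation $Eu=uZ$ reads
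$$u_{i-1,j}=u_{i,j+1}+\sum_{k=i}^{j}u_{i,k}Z_{k,j}\qquad(2\le i\le j\le d),$$
where $u_{i,d+1}=0$. Every term of the sum has norm less than $R^{j-i+1}$. By descending induction on $j$, so does $u_{i-1,j}$. Hence $\|u-1\|_R<1$, a contradiction.
\end{proof}

\subsection{The generating function as a truncated spherical function}
For $n\mid N$ define
$$D_N=\Phi\cdot\omega_N.$$
If $t\in T_n$ is dominant and integral, then it is also dominant in $T_{nr}$, and we have $\delta_{B_{nr}}(t)=\delta_{B_n}(t)|\det t|^{nr-n}$. So Lemma \ref{sph} and the Cartan decomposition give
\begin{equation}\label{restr}
D_{nr}(g)=D_n(g)|\det g|^{\frac{(n-1)(r-1)}{2}},\qquad g\in GL_n^{(n)}.
\end{equation}
Next, let $g\in GL_k^{(n)}$ and $v=\left(\begin{smallmatrix} I_k&*\\ &*\end{smallmatrix}\right)\in V_N$. The last $N-k$ columns of $vg$ are those of $v$, so
\begin{equation}\label{col}
D_N(vg)=\Phi(v)D_N(g).
\end{equation}
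It follows that for $k\le k'\le N$,
\begin{equation}\label{size}
\int\limits_{V_{k'}}D_N(vg)\psi_{V_{k'}}^{-1}(v)\,dv=\int\limits_{V_k}D_N(vg)\psi_{V_k}^{-1}(v)\,dv,\qquad g\in GL_k^{(n)},
\end{equation}
and the same holds with the characters omitted.

\begin{proposition}\label{gen}
Let $s'=\frac{s}{n}-\frac{(n-2)r}{2}-\frac{1}{2n}$. Then $\widetilde{\Delta}_s(g)=\overline{D_{nr}(g)}\,|\det g|^{s'}$ for $g\in GL_r^{(n)}$.
\end{proposition}
\begin{proof}
Put $N=nr$ and $\kappa=\frac{(n-1)(N-1)}{2n}$. For $t=\diag(a_1,\dots,a_r)$ with $a_i\in\varpi^{\bf Z}$, consider $C(t)=\int_{V_r}D_N(vt)\,dv$. It vanishes unless $t$ is integral. It is genuine and invariant under conjugation by $T_N\cap K_N$, so by \eqref{comm} it also vanishes unless $t$ is an $n$-th power.

Let then $a_i=\varpi^{nk_i}$ with $k_i\ge 0$. Changing variables to the entries of $vt$ gives
$$C(t)=S(a_1,\dots,a_r)\prod_i|a_i|^{1-i},$$
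where $S(a_1,\dots,a_r)$ is the integral of $\omega_N$ over the integral upper triangular matrices with diagonal $a_1,\dots,a_r$. By \eqref{col} we may enlarge these matrices to any size up to $N$, with ones on the rest of the diagonal. A matrix of size $N$ of this kind is $\diag(1,y)\,u_1(X)\diag(a_1,I_{N-1})$. By Lemma \ref{sph}(b), the integration over $X$ gives $|a_1|^\kappa\omega_N(\diag(1,y))$, which equals $|a_1|^\kappa\omega_N(\diag(y,1))$. Thus $S(a_1,\dots,a_r)=|a_1|^\kappa S(a_2,\dots,a_r)$, and by induction $C(t)=\prod_i|a_i|^{\kappa+1-i}$.

We can now verify \eqref{defgen}. There we may replace $\omega_\pi$ by the normalized unramified vector in the induced model of $\pi^{(n)}$, whose value at $t$ is $\delta_{B_r}^{1/2}(t)\prod_i\chi_i^n(\varpi)^{k_i}$. By the Iwasawa decomposition the integral is
$$\sum_{k_1,\dots,k_r\ge 0}\ \prod_{i=1}^r\chi_i^n(\varpi)^{k_i}\,|\varpi^{nk_i}|^{s'+\kappa-\frac{r-1}{2}}.$$
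Since $s'+\kappa-\frac{r-1}{2}=\frac{s}{n}$, this is $L(s,\pi^{(n)})$.
\end{proof}

\section{The Whittaker coefficient of the generating function}\label{whit}
For $g\in GL_r^{(n)}$, denote the left hand side of \eqref{main} by
$$\WW_r(g)=\int\limits_{V_r}W_{nr}(vg)\psi_{V_r}^{-1}(v)\,dv.$$

\begin{theorem}\label{th1}
Let $r<n$. For every $g\in GL_r^{(n)}$,
$$\WW_r(g)=W_n\begin{pmatrix} g&\\ &I_{n-r}\end{pmatrix}|\det g|^{\frac{(n-1)(r-1)}{2}}.$$
\end{theorem}

Both sides will be computed from the following formula.

\begin{proposition}\label{key}
Let $N=nb$. Then $l(f)\ne 0$. If $h\in GL_N^{(n)}$ lies over $\diag(g,a_2I_b,\dots,a_nI_b)$, with $g\in GL_b$ integral and $|a_2|\le\dots\le|a_n|\le 1$, then
$$W_N(h)=\int\limits_U D_N(uh)\psi_U^{-1}(u)\,du.$$
\end{proposition}
\begin{proof}
We have $h^{-1}Qh\subset Q\subset K_N$. So Lemma \ref{stable}, with $d=n$, applies to both $x\mapsto\omega_N(xh)$ and $x\mapsto D_N(xh)$. For $u\in U(q)$ we have $\|uh\|\le q^{n-1}$, and hence $\omega_N(uh)=D_N(uh)$ by Lemma \ref{sph}(a). Since $D_N(uh)$ has compact support in $u$, we obtain for every $R\ge q$
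\begin{equation}\label{trunc}
\int\limits_{U(R)}\omega_N(uh)\psi_U^{-1}(u)\,du=\int\limits_U D_N(uh)\psi_U^{-1}(u)\,du.
\end{equation}
For $h=e$ the right hand side is one.

By Proposition \ref{known}(b), the kernel of $l$ is spanned by the vectors $\Theta_N(u)\xi'-\psi_U(u)\xi'$. So if $l(\xi)=0$, then
$$\int\limits_{U(R)}\langle\Theta_N(u)\xi,f^\vee\rangle\psi_U^{-1}(u)\,du=0$$
for large $R$. For $\xi=f$ this integral is one, so $l(f)\ne 0$. Taking $\xi=\Theta_N(h)f-W_N(h)f$ shows that the left hand side of \eqref{trunc} is $W_N(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
First take $b=r$ and $a_2=\dots=a_n=1$. By \eqref{col}, Proposition \ref{key} gives
\begin{equation}\label{left}
W_{nr}(g)=D_{nr}(g),\qquad g\in GL_r^{(n)},
\end{equation}
when $g$ is integral. When $g$ is not integral both sides vanish, since right translation by an element of $U\cap K_{nr}$ with $(1,2)$ block $X$ shows that $W_{nr}(g)=\psi(\tr gX)W_{nr}(g)$ for every integral $X$.

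Next take $b=1$. We get
\begin{equation}\label{right}
W_n(g)=\int\limits_{V_n}D_n(vg)\psi_{V_n}^{-1}(v)\,dv\qquad\text{for all $g\in GL_n^{(n)}$ with integral last row.}
\end{equation}
Indeed, both sides are left $(V_n,\psi_{V_n})$ equivariant and right $K_n$ invariant. So we may assume that $g$ is diagonal with integral last entry, and both sides vanish unless it is dominant. In that case Proposition \ref{key} applies.

Now let $g\in GL_r^{(n)}$ with $r<n$. Then $\diag(g,I_{n-r})$ has integral last row. Applying \eqref{left}, \eqref{size}, \eqref{restr} and \eqref{right} in turn,
\begin{align*}
\WW_r(g)&=\int\limits_{V_r}D_{nr}(vg)\psi_{V_r}^{-1}(v)\,dv=\int\limits_{V_n}D_{nr}(vg)\psi_{V_n}^{-1}(v)\,dv\\
&=|\det g|^{\frac{(n-1)(r-1)}{2}}\int\limits_{V_n}D_n(vg)\psi_{V_n}^{-1}(v)\,dv=|\det g|^{\frac{(n-1)(r-1)}{2}}\,W_n(g).\qedhere
\end{align*}
\end{proof}

Identity \eqref{left} holds for all $r$. With Proposition \ref{gen} it recovers Ginzburg's realization $\widetilde{\Delta}_s(g)=\overline{W_{nr}(g)}|\det g|^{s'}$. Theorem \ref{th1} then becomes the conjecture of Bump and Friedberg:
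$$\int\limits_{V_r}\widetilde{\Delta}_s(vg)\psi_{V_r}(v)\,dv=\overline{W_n\begin{pmatrix} g&\\ &I_{n-r}\end{pmatrix}}\,|\det g|^{\frac{s}{n}+\frac{n-1}{2n}-\frac{n-r}{2}}.$$

\section{The range $r\ge n$}
The function $\WW_r$ is left $(V_r,\psi_{V_r})$ equivariant and right $K_r$ invariant, so the next theorem determines it completely. Part (a) is \cite[Theorem 3]{G1}. Part (b) is not in the statement there, but it is indicated in the proof and is needed for the local integrals.

\begin{theorem}\label{th2}
Let $r\ge n$.

{\rm (a)} If $g\in GL_n^{(n)}$ has integral last row, then $\WW_r(g)=W_n(g)|\det g|^{\frac{(n-1)(r-1)}{2}}$.

{\rm (b)} If $t$ lies over $\diag(a_1,\dots,a_r)$, then $\WW_r(t)=0$ unless $t$ is integral and $|a_i|=1$ for all $i>n$.
\end{theorem}

For (b) only, we need two more facts. The first concerns the Jacquet module of $\Theta_N$ along the group $U'$ of all matrices $u_{n+1}(X)$. It has no nonzero $(V_{n+1},\psi_{V_{n+1}})$ equivariant functional, because it is a metaplectic tensor product of Theta representations \cite[Theorem 1.4]{C}, and those of $GL_{n+1}^{(n)}$ are not generic \cite[Section I.3]{K-P}. The second is that Lemma \ref{stable} remains true for the group $Q'$ obtained by replacing ``first block column'' by ``last block row'' in the definition of $Q$. To see this, reflect all matrices in its proof in the antidiagonal.

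\begin{proof}
The final display in the proof of Theorem \ref{th1} also proves (a), with \eqref{size} read in the other direction.

For (b), note that $\WW_r(t)=0$ unless $t$ is integral and dominant. So assume this, and assume that $r>n$ and $|a_{n+1}|<1$. Put $N=nr$, $a_i=1$ for $i>r$, and $t'=\diag(a_1,\dots,a_{n+1})$. Write $u(X)=u_{n+1}(X)$. Given a lift $y$ of $\diag(I_{n+1},y')$ with $y'$ integral, define for $m\in GL_{n+1}^{(n)}$
$$A(m)=\int\limits_{\|X\|\le 1}\omega_N(y\,u(X)\,m)\,\psi(-X_{n+1,1}/a_{n+2})\,dX,$$
where $X_{n+1,1}$ is the bottom left entry of $X$. The argument of $\omega_N$ lies over $\left(\begin{smallmatrix} m&X\\ &y'\end{smallmatrix}\right)$. By \eqref{left} and \eqref{size} we may write $\WW_r(t)$ as an integral of $D_N$ over $V_N$. So it is enough to show that for each $y$,
$$M=\int\limits_{V_{n+1}}\Phi(vt')A(vt')\psi_{V_{n+1}}^{-1}(v)\,dv$$
vanishes. The function $A$ is right $K_{n+1}$ invariant and left $Q'$ invariant, where $d=n+1$ and $b=1$. It has the form $A(m)=\langle\Theta_N(m)f,\eta\rangle$ for a smooth vector $\eta$.

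Let $z=\diag(\varpi^nI_{n+1},I_{N-n-1})$ and $\gamma=\tau_N(z)$. We claim that if $\|m\|<q^n$ and the last row of $m$ is divisible by $a_{n+2}$, then
\begin{equation}\label{period}
A(mz^j)=\gamma^j\,\Phi(m)A(m),\qquad j\ge 1.
\end{equation}
By Lemma \ref{sph}(b),
$$\gamma A(m)=\int\limits_{\|X'\|\le 1}\ \int\limits_{\|X\|\le 1}\omega_N(y\,u(X+mX')\,mz)\,\psi(-X_{n+1,1}/a_{n+2})\,dX\,dX'.$$
By Lemma \ref{sph}(a), only those $X'$ with $mX'$ integral contribute, and each of them contributes $A(mz)$. If $m$ is integral we get $\gamma A(m)=A(mz)$. If it is not, then $A(m)=0$ by Lemma \ref{sph}(a), and hence $A(mz)=0$. This is \eqref{period} for $j=1$, and the general case follows by iteration.

For $v\in V_{n+1}(q)$ the matrix $m=vt'$ satisfies the hypotheses of \eqref{period}, since $\|v\|\le q^n$ and $\|t'\|<1$. Apply Lemma \ref{stable} for $Q'$, first to $x\mapsto\Phi(xt')A(xt')$ and then to $x\mapsto A(xt'z^j)$. For all $j\ge 1$ and $R\ge q$ we obtain
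$$\gamma^jM=\langle\Theta_N(z^j)\xi_R,\eta\rangle,\qquad\text{where}\quad\xi_R=\int\limits_{V_{n+1}(R)}\Theta_N(vt')f\,\psi_{V_{n+1}}^{-1}(v)\,dv.$$
For large $R$, the image of $\xi_R$ in the Jacquet module along $U'$ is zero. So its average over some compact open subgroup $U_0\subset U'$ is zero. For large $j$ the group $z^jU_0z^{-j}$ fixes $\eta$, and then the pairing vanishes. Hence $M=0$.
\end{proof}

We end with the unramified local integrals, for all $r$ and $n$.

\begin{corollary}
Let $W_\pi$ be any unramified $\psi_{V_r}$ Whittaker function of $\pi^{(n)}$, and let $k=\min(r,n)$. Put $\phi=1$ if $r\ne n$, and if $r=n$ let $\phi$ be the characteristic function of the matrices with integral last row. For $\text{\rm Re}(s)$ large,
$$\int\limits_{V_k\backslash GL_k}W_\pi(g)\overline{W_n(g)}\,\phi(g)\,|\det g|^{s-\frac{|r-n|}{2}}\,dg=L\Big(ns-\frac{n-1}{2},\pi^{(n)}\Big)W_\pi(e).$$
\end{corollary}
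\begin{proof}
We have $\int_{K_r}W_\pi(xg)\,dx=W_\pi(e)\omega_\pi(g)$. So \eqref{defgen}, Proposition \ref{gen} and \eqref{left} give
$$L(s,\pi^{(n)})W_\pi(e)=\int\limits_{GL_r}W_\pi(g)\widetilde{\Delta}_s(g)\,dg=\int\limits_{V_r\backslash GL_r}W_\pi(g)\overline{\WW_r(g)}\,|\det g|^{s'}\,dg.$$
Replace $s$ by $ns-\frac{n-1}{2}$ and insert Theorem \ref{th1} or Theorem \ref{th2}. When $r>n$, use also that $\delta_{B_r}(t)=\delta_{B_n}(t)|\det t|^{r-n}$ for $t\in T_n$, and that $W_\pi(t)=0$ unless $t$ is integral.
\end{proof}

\end{document}
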